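\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm,enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}

\newcommand{\FF}{\mathbb F}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Rad}{\operatorname{Rad}}
\newcommand{\ZZ}{\mathrm Z}
\newcommand{\C}{\mathrm C}
\newcommand{\Ar}{\mathbf N}
\def\leq{\leqslant}
\def\geq{\geqslant}

\begin{document}

\title{First-order sentences in almost all finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We answer negatively the question whether finite groups, counted up to isomorphism, obey a first-order zero--one law. The proportion of the groups of order at most $N$ that satisfy a sentence need not even converge, and this happens already for an existential sentence.

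In fact almost all finite groups $G$ uniformly interpret monadic second-order arithmetic up to $\log_2|G|$. Consequently there is no convergence law along any recursively enumerable set of values of $N$, and the set of almost surely true sentences is undecidable.
\end{abstract}
\maketitle

\section{Introduction}

Given a sentence $\theta$ in the first-order language of groups, let $P_N(\theta)$ be the proportion of the groups of order at most $N$, counted up to isomorphism, in which $\theta$ holds. Our subject is the behaviour of $P_N(\theta)$ as $N\to\infty$. A \emph{convergence law} would assert that the limit always exists, and a \emph{zero--one law} that it is always $0$ or $1$. Throughout we write
\[m=\lfloor\log_2N\rfloor.\]

For instance, $P_N(\theta)\to0$ if $\theta$ is the commutative law, and $P_N(\theta)\to1$ if $\theta$ is $(\forall x)(x^4=1)$. The second statement is far from obvious. It follows from the recent theorem, due independently to Su and Xia \cite{SX} and to Li and Qiao \cite{LQ}, that almost all groups of order at most $N$ have order $2^m$ and a central elementary abelian Frattini subgroup.

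Finite relational structures obey a zero--one law \cite{GKLT,Fag}, and finite abelian groups obey a convergence law (see \cite{BS}). Whether there is a zero--one law for the class of all finite groups was asked in \cite{MO}, and to our knowledge both laws have remained undecided.

The enumeration theorem does not decide them. Su and Xia show that the distribution of the number of generators depends on $m$ modulo $3$. But neither this number nor $m$ is visible to first-order sentences in general, since a given sentence cannot distinguish between two large elementary abelian $2$-groups. Cornulier and Wilson \cite{CW} showed that much else is invisible, including nilpotence and perfectness, in contrast with solubility \cite{Wsol}. It turns out that a typical group is far more expressive.

\begin{thmintro}\label{thmA}
There is a first-order sentence $\sigma$, satisfied by a finite group only if its order is a cube, such that $P_N(\sigma)\to1$ as $N\to\infty$ with $m\equiv0\pmod3$, and $P_N(\sigma)\to0$ as $N\to\infty$ with $m\not\equiv0\pmod3$.

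In particular, finite groups obey neither a zero--one law nor a convergence law.
\end{thmintro}

Our starting point is the counting argument of \cite[Lemma 4.1]{CW}. In a group of class $2$, commutators depend only on cosets of the centre, and so what can be reached with boundedly many commutators is governed by a comparison of two dimensions. In \cite{CW} the central quotient has dimension linear in a parameter $n$ and the derived subgroup has dimension quadratic in $n$; this puts part of the derived subgroup out of reach. In a typical group the comparison is almost exactly balanced. For suitable $g,h$ the pairs $([g,x],[h,x])$ fill a subgroup of \emph{bounded} index in $\ZZ(G)\times\ZZ(G)$, and a sentence can name that index.

The same balance makes both laws fail at the lowest level of quantifier complexity. Let $\tau$ be the existential sentence stating that there is an elementary abelian subgroup of order $8$ with no non-trivial element in the centre of the group.

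\begin{thmintro}\label{thmB}
As $N\to\infty$ with $m\equiv0$, $1$, $2\pmod3$ respectively, $P_N(\tau)$ tends to
\begin{gather*}
1-\exp(-1/86016),\qquad 1-\exp(-1/10752),\\
1-\tfrac89\exp(-1/1344)-\tfrac19\exp(-1/688128).
\end{gather*}
Hence there is no infinite set of values of $N$ along which a zero--one law holds.
\end{thmintro}

These two results suggest that a convergence law might hold on each residue class of $m$ modulo $3$. This is false. Let $\Ar_m$ be the structure $\{0,1,\dots,m\}$ with the graphs of addition and multiplication. Recall that a monadic second-order sentence may quantify over subsets as well as elements.

\begin{thmintro}\label{thmC}
From each monadic second-order sentence $\varphi$ of arithmetic one can compute a first-order sentence $\varphi^\dagger$ of group theory such that, as $N\to\infty$,
\[P_N(\varphi^\dagger)=\begin{cases}1-o(1)&\text{if $\varphi$ holds in $\Ar_m$,}\\ o(1)&\text{otherwise.}\end{cases}\]
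\end{thmintro}

Thus there is a sentence which, for almost all finite groups $G$, holds if and only if $\log_2|G|$ is prime. Elementary abelian groups show that the word `almost' is needed.

The proof returns to the unbalanced situation of \cite{CW}, which we find inside a typical group. There are definable subspaces $K,L$ of $G/\ZZ(G)$, of a dimension $t$ of order $\sqrt m$, whose commutators span a space of dimension $t^2$. We show that all linear functionals on the centre are uniformly definable. The quadratic size of the commutator space then becomes an advantage, since two group elements suffice to store an arbitrary $t\times t$ matrix.

\begin{thmintro}\label{thmD}~
\begin{enumerate}[label={\rm(\alph*)}]
\item For every infinite recursively enumerable set $R$ of positive integers there is a sentence $\theta$ such that $(P_N(\theta))_{N\in R}$ has lower limit $0$ and upper limit $1$, and so do the averages $\frac1n\sum_{j=1}^nP_{2^j}(\theta)$.
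\item No algorithm accepts all sentences $\theta$ with $P_N(\theta)\to1$ and rejects all those with $P_N(\theta)\to0$.
\end{enumerate}
\end{thmintro}

Some hypothesis on $R$ is necessary in (a): by a diagonal argument there is an infinite set along which $P_N(\theta)$ converges for every $\theta$.

The strategy of deducing non-convergence and undecidability from arithmetic on a small definable set is due to Kaufmann and Shelah \cite{KS}. It was applied to random binary operations in \cite{CHS} and to sparse random graphs in \cite{SS}. The coding of graphs in specially constructed groups of class $2$ is also classical; see Mekler \cite{Mek}. The proof of Theorem \ref{thmB} is modelled on the Poisson law for strictly balanced subgraphs \cite{Bol}. Our only deep input is the enumeration theorem from the preprints \cite{SX,LQ}. If $P_N$ is computed among $2$-groups of order $2^m$ with central elementary abelian Frattini subgroup, then our proofs do not need it.

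We do not know whether $P_N(\theta)$ converges on each residue class of $m$ modulo $3$ for every existential sentence $\theta$.

\section{Preliminaries}\label{s_prel}

In this section we replace a random group by a random quadratic map. Let $\mathcal H_m$ be the set of isomorphism classes of groups of order $2^m$ whose Frattini subgroup is central and elementary abelian.

\begin{thm}[{\cite{SX}; \cite[Theorem 1.3 and Corollary 1.5]{LQ}}]\label{enum}
The proportion of the isomorphism classes of groups of order at most $N$ that lie in $\mathcal H_m$ tends to $1$ as $N\to\infty$.
\end{thm}

Let $V=\FF_2^d$ and $W=\FF_2^r$. A map $q\colon V\to W$ is \emph{quadratic} if
\[b(u,v)=q(u+v)+q(u)+q(v)\]
is bilinear; then $q(0)=0$ and $b$ is alternating. The quadratic maps form a space $Q(d,r)$ of dimension $rD$, where $D=d(d+1)/2$. If $q$ is chosen uniformly in $Q(d,r)$ and $v_1,\dots,v_n$ are linearly independent, then the vectors $q(v_i)$ and $b(v_i,v_j)$ with $i<j$ are independent and uniformly distributed in $W$. We use this fact freely.

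Each $q$ determines a central extension $G_q$ of $V$ by $W$, unique up to equivalence, in which squaring induces $q$ and commutation induces $b$. Its Frattini subgroup is the span of $q(V)$, and we call $q$ \emph{full} if this is $W$. The members of $\mathcal H_{d+r}$ with Frattini subgroup of order $2^r$ correspond bijectively to the orbits of $\Gamma=\GL(V)\times\GL(W)$ on full maps (cf.\ \cite{Hig}).

The next two results are essentially known. For the rarity of automorphisms see \cite{HM,BLQR}, and for the distribution of $d$ see \cite{SX}. We include proofs in order to have them in the form that we need.

\begin{lem}\label{rigid}
Suppose that $r\to\infty$ and $d/r\to2$. Then all but $o(2^{rD})$ members of $Q(d,r)$ are full and have trivial stabilizer in $\Gamma$, and the number of orbits of full maps is $(1+o(1))2^{rD}/|\Gamma|$.
\end{lem}

\begin{proof}
The proportion of maps that are not full is at most $2^{r-D}$. The number of orbits of full maps is $\sum|\Gamma_q|/|\Gamma|$, summed over the full maps $q$, and an element $(1,h)\neq(1,1)$ fixes no full map. It therefore suffices to show that the probabilities of the events $q\circ g=h\circ q$, for $(g,h)\in\Gamma$ with $g\neq1$, have sum $o(1)$.

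Let $g-1$ have rank $s\geq1$ and put $k=\min(\lceil s/2\rceil,\lfloor d/8\rfloor)$. We claim that there are $x_1,\dots,x_k$ such that the $2k$ vectors $x_i,gx_i$ are linearly independent. Suppose that $j<k$ such pairs have been found, with span $U$. A vector $x$ is unsuitable as the next choice only if one of $x$, $gx$, $(g-1)x$ lies in $U$. Since $2j<s$ and $j<d/8$, this excludes at most $2^{2j+1}+2^{d-s+2j}<2^d$ vectors. The claim follows.

Now let $U$ be the span of all $k$ pairs, and choose $y_1,\dots,y_{d-4k}$ independent modulo $U+g^{-1}U$. Both $(y_j)$ and $(gy_j)$ are independent modulo $U$. So the elements $x_i\wedge y_j$ and $gx_i\wedge gy_j$ of $\bigwedge^2V$ are linearly independent, as their images in $U\otimes(V/U)$ are. Hence the equations $b(gx_i,gy_j)=hb(x_i,y_j)$ all hold with probability $2^{-rk(d-4k)}$.

For large $d$ we have $s\leq9k$, so at most $2^{18kd}$ elements $g$ give a particular value of $k$. Our sum is thus at most
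\[\sum_{1\leq k\leq d/8}2^{18kd+r^2-rk(d-4k)}.\]
For $k=1$ the exponent is $-(1+o(1))r^2$. For $k\geq2$ we use $d-4k\geq d/2$ to bound it by $r^2-k(1+o(1))r^2$. The sum tends to $0$.
\end{proof}

We call $e=2r-d$ the \emph{excess}. Thus $d+r=3r-e$.

\begin{prop}\label{model}
Choose $e$ as follows: $e=3$ if $m\equiv0\pmod3$; $e=2$ if $m\equiv1\pmod3$; and $e=1$ or $e=4$, with probabilities $8/9$ and $1/9$, if $m\equiv2\pmod3$. Define $d,r$ by $d+r=m$ and $2r-d=e$, and choose $q$ uniformly in $Q(d,r)$. Then for every sentence $\theta$ the probability that $G_q$ satisfies $\theta$ is $P_N(\theta)+o(1)$.
\end{prop}

\begin{proof}
By Theorem \ref{enum} we may work in $\mathcal H_m$. For $0\leq d\leq m$ put $r=m-d$ and $f(d)=rD-d^2-r^2$. Then $e=2m-3d$, and direct calculation gives
\[f(d+1)-f(d)=\tfrac12(d+1)(e-4)+e-1.\]
Let $d_0$ be the value of $d$ with $e\in\{1,2,3\}$, and let $m$ be large. The displayed difference is $3$ if $e=4$. Otherwise it has the sign of $e-4$ and absolute value at least $(d+1)|e-4|/4$. Summing, we obtain a constant $c>0$ with
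\[f(d)\leq f(d_0)-cm(d-d_0)^2\qquad\text{whenever }e\notin\{1,2,3,4\}.\]

If $|d-d_0|\leq m^{3/4}$ then, by Lemma \ref{rigid}, the number of groups with parameter $d$ is $(\gamma^{-2}+o(1))2^{f(d)}$, where $\gamma=\prod_{j\geq1}(1-2^{-j})$. For other $d$ it is at most $2^{rD}\leq2^{f(d)+m^2}$. So the groups with $e\notin\{1,2,3,4\}$ are negligible. Since $e\equiv-m\pmod3$, this leaves one value of $e$ unless $m\equiv2\pmod3$. In that case $e=1$ and $e=4$ occur in the asymptotic ratio $2^3:1$. Finally, Lemma \ref{rigid} shows that for each remaining $e$ the uniform distributions on maps and on isomorphism classes give the same probabilities up to $o(1)$.
\end{proof}

In Sections \ref{s_A}--\ref{s_C} we fix $e\in\{1,2,3,4\}$, put $d=2r-e$ and choose $q$ uniformly in $Q(d,r)$. An event holds \emph{with high probability} if its probability tends to $1$ as $r\to\infty$. We note that $\gamma>1/4$.

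\section{Pairs of commutators and Theorem \ref{thmA}}\label{s_A}

In a group $G$ of class at most $2$, the map $x\mapsto([g,x],[h,x])$ is a homomorphism from $G$ to $\ZZ(G)\times\ZZ(G)$ with kernel $\C_G(g)\cap\C_G(h)$. For $i\geq1$ let $\sigma_i$ state that all commutators are central and that, for some $g,h$, this map has kernel $\ZZ(G)$ and image of index $2^i$. As $2^i$ is a fixed integer, $\sigma_i$ is a first-order sentence. A finite group satisfying $\sigma_i$ has $|\ZZ(G)|^2=2^i|G:\ZZ(G)|$, that is,
\begin{equation}\label{cube}
|\ZZ(G)|^3=2^i|G|.
\end{equation}

\begin{lem}\label{pair}
With high probability $\ZZ(G_q)=W$, and $G_q$ satisfies $\sigma_e$ and no $\sigma_i$ with $i\neq e$.
\end{lem}

\begin{proof}
Suppose that the map $x\mapsto(b(u,x),b(v,x))$ from $V$ to $W^2$ is injective for some $u,v\in V$. Then $\ZZ(G_q)=W$ and the image has index $2^{2r-d}=2^e$. So $\sigma_e$ holds, and the other $\sigma_i$ fail by \eqref{cube}.

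To find $u,v$, fix $k$ and take a basis $u_1,v_1,\dots,u_k,v_k,z_1,\dots,z_{d-2k}$ of $V$. Let $U$ be the span of the first $2k$ vectors and put $f_i(x)=(b(u_i,x),b(v_i,x))$. With high probability $b$ induces an injective map $\bigwedge^2U\to W$; condition on any such map. Each $f_i$ is then injective on $U$, because $u_i\wedge x$ and $v_i\wedge x$ cannot both vanish when $x\neq0$. The vectors $f_i(z_j)$ are independent and uniform in $W^2$. So the events `$f_i$ is injective' are independent, and each has probability
\[\prod_{j=2k}^{d-1}(1-2^{j-2r})>\gamma>\tfrac14.\]
They all fail with probability at most $(3/4)^k+o(1)$, and $k$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Take $\sigma=\sigma_3$. By \eqref{cube}, a finite group satisfying $\sigma$ has order $(|\ZZ(G)|/2)^3$. The limits are given by Lemma \ref{pair} and Proposition \ref{model}.
\end{proof}

\section{Commuting involutions and Theorem \ref{thmB}}

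The sentence $\tau$ is existential: it asks for three commuting involutions and, for each of their seven non-empty products, an element not commuting with it. The preimage in $G_q$ of a subspace $U$ of $V$ is elementary abelian if and only if $q$ vanishes on $U$. So if $\ZZ(G_q)=W$, then $\tau$ holds in $G_q$ exactly when $\xi>0$, where $\xi$ is the number of $3$-dimensional subspaces on which $q$ vanishes.

\begin{lem}\label{poisson}
The distribution of $\xi$ tends to the Poisson distribution with mean $c_e=2^{-3e}/168$.
\end{lem}

\begin{proof}
By the method of factorial moments it suffices to show, for each fixed $k$, that the expected number of sequences $(U_1,\dots,U_k)$ of distinct $3$-dimensional subspaces on which $q$ vanishes tends to $c_e^k$.

Since $|\GL_3(2)|=168$, there are $(1+o(1))(2^{3d}/168)^k$ sequences whose sum is direct. Each has probability $2^{-6rk}$, so together they contribute $c_e^k+o(1)$.

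We group the other sequences according to the numbers $i_j=\dim(U_j\cap T_j)$, where $T_j=U_1+\dots+U_{j-1}$. If $i_j=i$, there are $O(2^{(3-i)d})$ choices for $U_j$ once its predecessors are chosen. Extend a basis of $U_j\cap T_j$ to one of $U_j$. Of the six values of $q$ and $b$ on this basis, the $6-i(i+1)/2$ that involve a new vector are independent and uniform, given the restriction of $q$ to $T_j$. Since $d\leq2r$, step $j$ therefore contributes to the expectation a factor
\[O\big(2^{2r(3-i)-r(6-i(i+1)/2)}\big)=O\big(2^{ri(i-3)/2}\big).\]
This is $O(1)$ for $i=0,3$ and $O(2^{-r})$ for $i=1,2$.

It remains to treat the sequences with every $i_j\in\{0,3\}$ and some $i_j=3$. Take the first $j$ with $i_j=3$, so that $U_j\leq U_1\oplus\dots\oplus U_{j-1}$. As $U_j$ is not one of the summands, some $u\in U_j$ has at least two non-zero components $u_l$. Then $q(u)=\sum q(u_l)+\sum_{l<l'}b(u_l,u_{l'})$ is uniform, given the restrictions of $q$ to the individual summands. So this step also contributes a factor $O(2^{-r})$.
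\end{proof}

By Lemmas \ref{pair} and \ref{poisson}, the probability that $G_q$ satisfies $\tau$ tends to $1-\exp(-c_e)$. The values of $1/c_e$ for $e=1,2,3,4$ are $1344$, $10752$, $86016$, $688128$. Theorem \ref{thmB} now follows from Proposition \ref{model}.

\section{Arithmetic in the centre: Theorem \ref{thmC}}\label{s_C}

For $\nu$ in the dual space $W^*$ we write
\[\langle u,v\rangle_\nu=\nu(b(u,v)),\qquad\Rad\nu=\{u\in V\mid\langle u,v\rangle_\nu=0\text{ for all }v\in V\}.\]
For $\nu\neq0$ the forms $\langle\ ,\ \rangle_\nu$ are uniformly distributed alternating forms. They are pairwise independent, because distinct non-zero vectors over $\FF_2$ are linearly independent. We recall that a uniform alternating form on $\FF_2^{2n}$ is non-degenerate with probability $\prod_{i=1}^n(1-2^{1-2i})$. This exceeds $1/4$, and is at most $7/16$ if $n\geq2$.

Let $\mathfrak B_q$ be the structure with three sorts $V$, $W$, $W^*$, equipped with their additions, the map $b$ and the evaluation map $W^*\times W\to\FF_2$. First we show that the group can speak about it.

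\begin{lem}\label{dual}
From each first-order sentence about $\mathfrak B_q$ one can compute a sentence of group theory such that, with high probability, the first holds in $\mathfrak B_q$ if and only if the second holds in $G_q$.
\end{lem}

\begin{proof}
Let $\Delta$ be the set of $\nu\neq0$ such that $\ker\nu=b(u,V)$ for some $u\in V$. We claim that $|\Delta|>2^{r-1}$ with high probability.

For each $\nu\neq0$ we have $\Rad\nu\neq0$ with probability at least $9/16$ (and with probability $1$ if $d$ is odd). By pairwise independence and Chebyshev's inequality, with high probability this happens for at least $0.55\cdot2^r$ functionals $\nu\neq0$. If $0\neq u\in\Rad\nu$, then $b(u,V)\leq\ker\nu$, with equality unless $u\in\Rad\nu'$ for some $\nu'\notin\{0,\nu\}$. For fixed $\nu$, such a pair $u,\nu'$ exists with probability at most $2^{d+r}2^{-2(d-1)}=o(1)$. By Markov's inequality, with high probability only $o(2^r)$ functionals $\nu$ are affected. This proves the claim.

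It follows that $\Delta$ meets each of its translates, and so $W^*=\Delta+\Delta$. By Lemma \ref{pair} we may also assume that $W=\ZZ(G_q)$ and $V=G_q/\ZZ(G_q)$, with $b$ induced by commutation. Consider the pairs $(g,g')$ such that the subgroups $\{[g,x]\mid x\in G_q\}$ and $\{[g',x]\mid x\in G_q\}$ both have index $2$ in the centre. These pairs form a definable set. Each names the functional that vanishes at $w$ if and only if $w$ lies in both subgroups or in neither, and every functional has a name. Equality and addition of functionals are definable from evaluation. So quantifiers over $W^*$ can be replaced by quantifiers over such pairs.
\end{proof}

Next we find two small definable subspaces whose commutators are as independent as possible and nearly span $W$. Let $t$ be the largest integer with $t\equiv d\pmod2$ and $t^2+t\leq r$. Then
\begin{equation}\label{trange}
t^2+t\leq r\leq t^2+5t+5.
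\end{equation}

\begin{lem}\label{radicals}
With high probability there are $\kappa,\lambda\in W^*$, vectors $u_1,\dots,u_6\in V$ and a $2$-dimensional subspace $W_0$ of $W$ with the following properties:
\begin{enumerate}[label={\rm(\roman*)}]
\item $K=\Rad\kappa$ and $L=\Rad\lambda$ have dimension $t$;
\item $b$ induces an injective map $K\otimes L\to W/W_0$;
\item $W$ is spanned by $W_0$, $b(K,L)$ and $b(K,u_1),\dots,b(K,u_6)$.
\end{enumerate}
\end{lem}

\begin{proof}
There are at least $2^{t(d-t)}$ subspaces of dimension $t$ in $V$. As $d-t$ is even, each is the radical of at least $\frac14\,2^{\binom{d-t}2}$ alternating forms. So for $\nu\neq0$ the probability $\pi$ that $\dim\Rad\nu=t$ satisfies
\[\pi\geq\tfrac14\,2^{t(d-t)+\binom{d-t}2-\binom d2}=\tfrac14\,2^{-\binom t2}\geq2^{-r/2-2}.\]
Hence the expected number $E=(2^r-1)\pi$ of such $\nu$ tends to infinity, and by pairwise independence the variance is at most $E$. Thus with high probability at least $E^2/5$ ordered pairs $(\kappa,\lambda)$ of distinct non-zero functionals satisfy (i).

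Call such a pair \emph{bad} if no choice of $u_1,\dots,u_6,W_0$ gives (ii) and (iii). We shall show that, conditional on (i), a fixed pair is bad with probability $o(1)$, uniformly in the pair. The expected number of bad pairs is then $o(E^2)$, and Markov's inequality completes the proof.

Conditional on (i), the subspaces $K$ and $L$ are independent and uniformly distributed. So $K\cap L\neq0$ with probability at most $2^{2t}/(2^d-1)=o(1)$. Now condition on the two forms $\langle\ ,\ \rangle_\kappa$ and $\langle\ ,\ \rangle_\lambda$, and suppose that $K\cap L=0$. Choose bases $(x_i)$ of $K$ and $(y_j)$ of $L$, and vectors $u_1,\dots,u_6$ independent modulo $K\oplus L$. Let $W_0$ be a fixed complement to $\ker\kappa\cap\ker\lambda$ in $W$. The reduction of $b$ modulo $W_0$ is a uniform alternating map, independent of the two forms. Therefore the $t^2+6t$ vectors $b(x_i,y_j)$, $b(x_i,u_k)$ are independent and uniform in $W/W_0$, which has dimension $r-2$. By \eqref{trange}, (ii) fails with probability at most $2^{t^2-(r-2)}\leq2^{2-t}$, and (iii) fails with probability at most $2^{r-2-t^2-6t}\leq2^{3-t}$.
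\end{proof}

We now single out ordered bases of $K$ and $L$. To an arbitrary tuple
\[p=(\kappa,\lambda,\mu,\alpha,\beta,\nu_1,\dots,\nu_6;\,u_1,\dots,u_6;\,w_1,w_2)\in(W^*)^{11}\times V^6\times W^2\]
we attach the following objects. Put $K=\Rad\kappa$ and $L=\Rad\lambda$, and for $\nu\in W^*$ put
\[K_\nu=\{x\in K\mid\langle x,y\rangle_\nu=0\text{ for all }y\in L\}.\]
Call $K_\nu$ \emph{$\alpha$-stable} if, whenever $x\in K_\nu$ and $x'\in K$ satisfy $\langle x,y\rangle_\alpha=\langle x',y\rangle_\mu$ for all $y\in L$, we have $x'\in K_\nu$. Define \emph{$\beta$-stable} in the same way.
\begin{itemize}
\item Let $X$ be the set of $x\neq0$ such that $\{0,x\}=K_\nu\cap K_{\nu'}$ for some $\alpha$-stable $K_\nu$ and some $\beta$-stable $K_{\nu'}$.
\item For $x,x'\in X$, write $x\preceq x'$ if every $\alpha$-stable $K_\nu$ containing $x$ contains $x'$.
\item Let $Y$ be the set of $y\in L$ such that $\langle x,y\rangle_\mu=1$ for exactly one $x\in X$.
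\end{itemize}
All of these are defined in $\mathfrak B_q$ by fixed formulae with parameter $p$. We call $p$ a \emph{frame} if
\begin{enumerate}[label={\rm(F\arabic*)}]
\item $\preceq$ is a linear order on $X$;
\item the relation $\langle x,y\rangle_\mu=1$ is the graph of a bijection $x\mapsto x^*$ from $X$ to $Y$;
\item with $J_k=\{x\in X\mid\langle x,x^*\rangle_{\nu_k}=1\}$, the indexed family
\[b(x,y)\ \ (x\in X,\ y\in Y),\qquad b(x,u_k)\ \ (1\leq k\leq6,\ x\in J_k),\qquad w_1,\ w_2\]
is a basis of $W$.
\end{enumerate}
Being a frame is a first-order condition in $\mathfrak B_q$. Indeed (F3) says that no non-zero functional vanishes on the whole family, and that for each index some functional takes the value $1$ at that index and $0$ at all others.

\begin{lem}\label{frames}
With high probability a frame exists. For every frame we have
\begin{equation}\label{rank}
r=|X|^2+|J_1|+\dots+|J_6|+2,
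\end{equation}
and every binary relation on $X$ has the form $\{(x,z)\mid\langle x,z^*\rangle_\nu=1\}$ for some $\nu\in W^*$.
\end{lem}

\begin{proof}
The assertions about an arbitrary frame follow from (F2) and (F3), since a functional can be prescribed freely on a basis.

For existence, take the objects given by Lemma \ref{radicals}, and bases $x_1,\dots,x_t$ of $K$ and $y_1,\dots,y_t$ of $L$. By (ii), every $t\times t$ matrix over $\FF_2$ equals $(\langle x_i,y_j\rangle_\nu)$ for some $\nu$. In particular the $K_\nu$ are precisely the subspaces of $K$. Choose $\mu,\alpha,\beta$ with
\[\langle x_i,y_j\rangle_\mu=\delta_{i,j},\qquad\langle x_i,y_j\rangle_\alpha=\delta_{i+1,j},\qquad\langle x_i,y_j\rangle_\beta=\delta_{i-1,j}.\]
A subspace is $\alpha$-stable if and only if it is invariant under the linear map $x_i\mapsto x_{i+1}$, where $x_{t+1}=0$. This map is a single nilpotent Jordan block, so the non-zero $\alpha$-stable subspaces are the spans of the final segments $x_i,\dots,x_t$. Similarly the non-zero $\beta$-stable subspaces are the spans of the initial segments. Hence $X=\{x_1,\dots,x_t\}$ in its natural order, $Y=\{y_1,\dots,y_t\}$ and $x_i^*=y_i$.

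By (ii) and (iii) there are subsets $J_k$ of $X$ such that the vectors $b(x_i,y_j)$ and $b(x,u_k)$, for $x\in J_k$, give a basis of $W/W_0$. Choose each $\nu_k$ so that the diagonal of its matrix is the indicator function of $J_k$, and let $w_1,w_2$ be a basis of $W_0$. The resulting tuple is a frame.
\end{proof}

The last ingredient is a routine piece of coding. By a \emph{dyadic} formula we mean a second-order formula about a linear order in which all relation variables are unary or binary.

\begin{lem}\label{coding}
From $e$ and a monadic second-order sentence $\varphi$ of arithmetic one can compute a dyadic formula $\Phi_e(J_1,\dots,J_6)$ with the following property. For all large $n$ and all subsets $J_k$ of $T=\{0,\dots,n-1\}$, the formula holds in $(T,\leq)$ if and only if $\varphi$ holds in $\Ar_M$, where
\[M=3\big(n^2+|J_1|+\dots+|J_6|+2\big)-e.\]
\end{lem}

\begin{proof}
Partial functions on $T$ are binary relations. So the graphs of addition and multiplication on $T$ are definable, by asserting the existence of a function that obeys the usual recursion. If $J_k\neq\emptyset$, then $|J_k|-1$ is definable as the end of the initial segment in bijection with $J_k$.

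The number $s=\lfloor\sqrt n\rfloor$ is definable, as the largest $s$ with $(s-1)(s+1)\in T$. Represent the integers below $s^5$ by their five digits in base $s$. Long addition and long multiplication require boundedly many operations on integers below $s^2\leq n$, and so are definable on these representations. The digits of an element of $T$ are definable too, and hence so are the digits of $M$. Here we use that $M\leq4n^2<5s^4\leq s^5$ for large $n$.

Finally, each integer below $5s^4$ is uniquely $a+a's^2+cs^4$ with $a,a'<s^2$ and $c<5$. So a subset of $\{0,\dots,M\}$ is described by five binary relations on $T$, one for each $c$. Now translate $\varphi$ quantifier by quantifier.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
For $i\in\{1,2,3,4\}$ consider the statement that there is a frame for which $\Phi_i(J_1,\dots,J_6)$ holds in $(X,\preceq)$. By Lemma \ref{frames}, the relation quantifiers of $\Phi_i$ can be replaced by quantifiers over $W^*$, with unary relations coded as diagonals. This gives a first-order sentence about $\mathfrak B_q$. Let $\psi_i$ be its translation by Lemma \ref{dual}, and put
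\[\varphi^\dagger=\bigvee_{i=1}^4(\sigma_i\wedge\psi_i).\]

Let $q$ have excess $e$. By Lemma \ref{pair}, with high probability $\varphi^\dagger$ is equivalent in $G_q$ to $\psi_e$. By \eqref{rank}, every frame has $|X|^2+6|X|+2\geq r$, so that $|X|$ is large, and the integer $M$ attached to it by Lemma \ref{coding} is $3r-e=d+r$. Thus for \emph{every} frame, $\Phi_e$ holds if and only if $\varphi$ holds in $\Ar_{d+r}$. Since frames exist with high probability, with high probability $G_q$ satisfies $\varphi^\dagger$ if and only if $\varphi$ holds in $\Ar_{d+r}$. The result follows from Proposition \ref{model}.
\end{proof}

\section{Oscillation and undecidability: Theorem \ref{thmD}}

Let $\mathcal M$ be a Turing machine with input written in unary. For $n^2\leq x\leq m$, the statement `$\mathcal M$ halts on input $n$ within $\sqrt x$ steps' is expressed in $\Ar_m$ by a monadic second-order formula that can be computed from $\mathcal M$. Indeed the table of the computation has $O(x)$ cells and so can be stored in boundedly many subsets, and adjacency of cells is definable from addition and multiplication.

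\begin{proof}[Proof of Theorem \ref{thmD}]
(a) Let $\mathcal M$ be a machine which, on input $n$, enumerates $R$ until it finds an element $N\geq2^n$, then runs for at least $N$ more steps and halts. Let $H(n)$ be the least $x\geq(n+2)^2$ such that $\mathcal M$ halts on input $n$ within $\sqrt x$ steps. Then $n\leq\lfloor\log_2N\rfloor<H(n)$ for the element $N$ that was found. Define
\[n_0=0,\qquad n_{k+1}=H(n_k),\qquad S=\bigcup_{k\text{ even}}[n_k,n_{k+1}).\]
The graph of $H$ is uniformly definable in the structures $\Ar_m$. So are the least subsets containing $0$ and closed, where defined, under $H$ and under $H\circ H$ respectively. These two subsets have the same greatest element if and only if $m\in S$. Hence Theorem \ref{thmC} gives a sentence $\theta$ with $P_N(\theta)=1-o(1)$ for $m\in S$ and $P_N(\theta)=o(1)$ for $m\notin S$.

Each interval $[n_k,n_{k+1})$ contains $\lfloor\log_2N\rfloor$ for some $N\in R$, and this proves the first assertion. Since $n_{k+1}\geq n_k^2$, the set $S$ has lower density $0$ and upper density $1$, and this proves the second.

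(b) Given a machine $\mathcal M$, let $\varphi$ express in $\Ar_m$ that $\mathcal M$ halts on input $0$ within $\sqrt m$ steps. By Theorem \ref{thmC}, $P_N(\varphi^\dagger)$ tends to $1$ if $\mathcal M$ halts on input $0$, and to $0$ otherwise. As $\varphi^\dagger$ is computable from $\mathcal M$, an algorithm of the stated kind would solve the halting problem.
\end{proof}

\begin{thebibliography}{99}
\bibitem{MO} MathOverflow. Is there a 0-1 law for the theory of groups? Question, also posed on Mathematics Stack Exchange.
\end{thebibliography}

\end{document}
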